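\documentclass[aps,prd,nofootinbib,eqsecnum,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\vs}{v_s}
\newcommand{\lo}{l_0}
\newcommand{\rsl}{r_{\rm SL}}

\begin{document}

\title{Zero-point-length regularization of the Alcubierre thin-wall limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-point length $\lo$ associated with string T-duality replaces a point source by a smooth distribution. Jusufi and Lobo recently used this distribution to build a one-scale warp bubble that stays finite as it shrinks, leaving open the divergence of a thin wall at fixed radius. We remove that divergence by smearing the Eulerian momentum density of a classical bubble. At any velocity $\vs$, the momentum constraint then gives the shape function as a convolution, and the metric is analytic in space with curvature bounded uniformly over all classical profiles. We obtain the optimal bounds $|\rho_E|<\vs^2/(128\pi\lo^2)$ and $|E|\le3\vs^2A/(1024\lo)$, where $A$ is the area of the classical wall. At fixed radius $R$ the thin-wall limit exists and does not depend on how it is taken. Its profile is elementary, and its energy is given exactly by complete elliptic integrals, with $E\simeq-\pi\vs^2R^2/(128\lo)$ for $R\gg\lo$. A bubble of volume $4\pi R^3/3$ can carry a comoving observer only below a limiting speed, which approaches $2R^2/(3\lo^2)$ for large $R$. For superluminal spherical bubbles we prove that the full $3+1$ horizons are global analytic null hypersurfaces, and we find the least upper bound on their surface gravity at every velocity. In Eulerian time it never exceeds $3\sqrt3/(4\lo)$, whereas in the one-scale model it grows without bound with $\vs$. The smearing remains an effective prescription, exotic matter is still required, and semiclassical stability is not established.
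\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The negative energy of an Alcubierre bubble \cite{Alcubierre1994} resides in its wall. For radius $R$, wall thickness $\Delta$, and velocity $\vs$, its magnitude is of order $\vs^2R^2/\Delta$ \cite{PfenningFord1997,LoboVisser2004}, and quantum inequalities push $\Delta$ toward the Planck scale \cite{PfenningFord1997}. Recent work shows that the divergence as $\Delta\to0$ is hard to avoid. In the zero-expansion class of Nat\'ario \cite{Natario2002}, the least possible magnitude grows as $\vs^2R^4/(4\Delta^3)$ \cite{Bolivar2026}. In Starobinsky gravity, the curvature correction to the Alcubierre energy also grows as $\Delta^{-3}$ \cite{Manish2026}.

A fundamental length offers a different way to address the problem. Path-integral duality \cite{Padmanabhan1997} and string T-duality \cite{SSP2003} lead to a propagator that is damped below a zero-point length $\lo$, from which Nicolini, Spallucci, and Wondrak obtained a smeared source and a regular black hole \cite{NSW2019}. Jusufi and Lobo \cite{JusufiLobo2026} took the mass function of that source as a template for the warp profile,
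\begin{equation}
f_{\rm JL}(r)=1-\frac{r^3}{(r^2+\ell^2)^{3/2}},\qquad \ell^2\equiv R^2+\lo^2 .
\label{eq:JL}
\end{equation}
They found the energy $-(15\pi/1024)\vs^2\ell$, and a density that remains finite as $R\to0$. As they point out, this profile ties the wall thickness to the radius and therefore does not address the thin-wall limit. It is also only $C^2$ at the center, and its axial peeling coefficient grows as $3\vs^{1/3}/\ell$. They proposed two further problems: to smear a bubble of finite radius directly, and to solve the $3+1$ null-hypersurface equation.

Our aim is to solve both problems and to determine the best bounds that $\lo$ imposes on an arbitrary bubble. Several of the tools have earlier sources. The smearing kernel is the Plummer kernel of stellar dynamics, whose action on spherical profiles was studied by Barnes \cite{Barnes2012}. Our general slope estimate uses the extremal-set method of Burgeth \cite{Burgeth1992}; related sharp estimates for generalized Poisson integrals are given in Refs.~\cite{Khalfallah2021,KresinMazya2017}. Horizon-like regions of the Alcubierre geometry were found in Ref.~\cite{Clark1999}. Nat\'ario \cite{Natario2002} characterized the horizon by a local Mach-angle condition, and Barcel\'o \emph{et al.} \cite{Barcelo2022} found the saddle structure of light rays near its tip. To the latter works we add a proof of global existence and analyticity, the exact identification of the causal boundary, and the optimal bound on its surface gravity.

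The scope of the analysis is limited in three ways. First, as in Ref.~\cite{NSW2019}, the zero-point length enters through a smeared source in Einstein's equations. The smearing is done on the flat slices of the warp metric and is not derived from a string effective action. Second, the energy conditions remain violated, as expected on general grounds \cite{Olum1998,Santiago2022}. Third, no renormalized stress tensor or modified quantum inequality is computed.

Subject to these restrictions, the main result is that a single smearing rule regularizes every classical Alcubierre profile, whatever its shape, size, or wall thickness. The fixed-radius thin-wall limit becomes an analytic geometry with profile \eqref{eq:tophat} and energy \eqref{eq:Eexact}. The density, total energy, speed, and surface gravity obey Eqs.~\eqref{eq:rhobound}, \eqref{eq:arealaw}, \eqref{eq:vmax}, and \eqref{eq:kappamax}, none of which can be improved within its stated class of profiles.

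Section~\ref{sec:review} collects the properties of the kernel. Section~\ref{sec:construction} constructs the smeared bubble and bounds its slope. The stress-energy is treated in Sec.~\ref{sec:stress} and the causal structure in Sec.~\ref{sec:kinematics}. Section~\ref{sec:quantum} comments on semiclassical consistency, and Sec.~\ref{sec:discussion} concludes.

We set $G=c=1$, adopt a mostly plus signature, and take $\vs>0$.

\section{The zero-point-length kernel: a short summary}
\label{sec:review}

The T-duality propagator, with $\lo=2\pi\sqrt{\alpha'}$, gives a mass $M$ the static potential $-M/\sqrt{r^2+\lo^2}$ \cite{NSW2019}. By Poisson's equation its source is $MW$, where
\begin{equation}
W(r)=\frac{3\lo^2}{4\pi(r^2+\lo^2)^{5/2}},\qquad \int W\,\dd^3r=1 .
\end{equation}
By superposition, an extended source is replaced by its convolution with $W$. The integral of $W$ over a plane at distance $|s|$ from the origin is
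\begin{equation}
w(s)=2\pi\int_{|s|}^\infty W(r)\,r\,\dd r=\frac{\lo^2}{2(s^2+\lo^2)^{3/2}} .
\end{equation}
Its integral over a sphere of radius $s$, centered at distance $r$, is $(s/r)[w(r-s)-w(r+s)]$. For a radial function $\chi$ the convolution therefore reduces to one dimension,
\begin{equation}
r\,(W*\chi)(r)=\int_{-\infty}^{\infty}w(r-s)\,s\,\chi(|s|)\,\dd s .
\label{eq:radial}
\end{equation}
We also need the iterated kernel $Q=W*W$. Its integral over planes is $q=w*w$, with
\begin{equation}
q(0)=\int_{-\infty}^\infty w^2\,\dd s=\frac{3\pi}{32\lo}.
\label{eq:q0}
\end{equation}

\section{The smeared warp bubble}
\label{sec:construction}

\subsection{From the momentum constraint to the shape function}

Consider the metric
\begin{equation}
\dd s^2=-\dd t^2+[\dd x-\vs(t)f(\bm r)\,\dd t]^2+\dd y^2+\dd z^2,
\label{eq:metric}
\end{equation}
where $\bm r=(X,y,z)$, $X=x-x_s(t)$, and $\vs=\dot x_s$. We call the classical, unsmeared shape function the \emph{seed}. It may be any integrable function with
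\begin{equation}
0\le\chi(\bm r)\le1
\end{equation}
and nonzero integral; neither continuity nor symmetry is required. A \emph{spherical seed} is one that depends only on $r$ and is nonincreasing, with $\chi(0^+)=1$. Examples are the top hat $\Theta(R-r)$ and Alcubierre's function
\begin{equation}
\chi_\sigma(r)=\frac{\tanh[\sigma(r+R)]-\tanh[\sigma(r-R)]}{2\tanh(\sigma R)}
=\frac{1+\cosh2\sigma R}{\cosh2\sigma r+\cosh2\sigma R}.
\label{eq:tanh}
\end{equation}

In the black-hole construction of Ref.~\cite{NSW2019}, one smears the source of an exactly linear constraint, $m'=4\pi r^2\rho$, and the other field equations fix the pressures. The warp geometry has a constraint of the same kind. For unit lapse, flat slices, and Eulerian flow $\bm N=\vs f\hat{\bm x}$, the momentum density is \cite{Santiago2022}
\begin{equation}
\bm j[f]=\frac{1}{16\pi}\nabla\times(\nabla\times\bm N),
\qquad j_x=-\frac{\vs}{16\pi}\nabla_\perp^2f,
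\label{eq:momentum}
\end{equation}
with $\nabla_\perp=(\partial_y,\partial_z)$. This relation is linear at any velocity.

Our prescription is $\bm j[f]=W*\bm j[\chi]$, with $f\to0$ at infinity and $\bm j[\chi]$ understood as a distribution. Its unique solution is
\begin{equation}
f=W*\chi .
\label{eq:smear}
\end{equation}
Indeed, $W*\chi$ is a solution because convolution commutes with differentiation. The difference of two solutions is harmonic on each transverse plane and tends to zero, so it vanishes. Einstein's equations then determine the rest of the stress tensor. Note that $0<f<1$ and $1-f=W*(1-\chi)$. As $\lo\to0$, $f$ tends to the prescribed seed in $L^1$.

\subsection{Regularity and the thin-wall limit}

For real $\bm\zeta$ with $\zeta<\lo$, the real part of $(\bm r+i\bm\zeta)^2+\lo^2$ is $r^2+\lo^2-\zeta^2>0$. Hence $f$ extends holomorphically to these complex arguments, with $|f|\le\lo^2/(\lo^2-\zeta^2)$. Cauchy's estimate on a polydisc of radius $\lo/4$ gives
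\begin{equation}
|\partial^\alpha f|\le2\,\alpha!\,(4/\lo)^{|\alpha|}
\label{eq:cauchy}
\end{equation}
for every multi-index $\alpha$ and every seed.

The orthonormal frame $e_0=\partial_t+\vs f\partial_x$, $e_i=\partial_i$ has as its only nonzero commutators $[e_i,e_0]=\vs(\partial_if)e_1$. The Riemann components are linear in the frame derivatives of these coefficients and quadratic in the coefficients themselves. Therefore
\begin{equation}
|R_{\hat a\hat b\hat c\hat d}|\le C\left(\frac{\vs+\vs^2}{\lo^2}+\frac{|\dot v_s|}{\lo}\right),
\label{eq:riemann}
\end{equation}
where $C$ is a number independent of the seed.

For two seeds, Young's inequality gives
\begin{equation}
\|\partial^\alpha(f_1-f_2)\|_{L^p}\le\|\partial^\alpha W\|_{L^p}\,\|\chi_1-\chi_2\|_{L^1},
\qquad p=2,\infty .
\label{eq:young}
\end{equation}
Now take any family of seeds that converges to $\Theta(R-r)$ in $L^1$. By dominated convergence, Eq.~\eqref{eq:tanh} with $\sigma\to\infty$ is such a family. Equation~\eqref{eq:young} shows that the smeared profiles and all their derivatives converge, uniformly and in $L^2$, to those of
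\begin{equation}
f_R=W*\Theta(R-r).
\end{equation}
The metric, the curvature, and the energy of Sec.~\ref{sec:stress} converge with them. Thus the fixed-radius thin-wall limit exists and is independent of the family used to reach it.

\subsection{The limiting shape function}

For the top hat, the integral \eqref{eq:radial} is elementary. With $D_\pm=\sqrt{(R\pm r)^2+\lo^2}$,
\begin{equation}
f_R(r)=\frac12\left(\frac{R-r}{D_-}+\frac{R+r}{D_+}\right)
-\frac{\lo^2}{2r}\left(\frac1{D_-}-\frac1{D_+}\right).
\label{eq:tophat}
\end{equation}
Differentiating Eq.~\eqref{eq:radial} gives
\begin{equation}
(rf_R)'=\int_{-R}^{R}w(r-s)\,\dd s-R\,[w(r-R)+w(r+R)].
\label{eq:rfprime}
\end{equation}
Subtracting Eq.~\eqref{eq:tophat} and using $D_+^2-D_-^2=4Rr$, we obtain
\begin{equation}
f_R'(r)=-\frac{\lo^2(D_+-D_-)^3(D_+^2+3D_+D_-+D_-^2)}{8r^2D_+^3D_-^3}<0
\qquad(r>0).
\label{eq:fprime}
\end{equation}
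Every spherical seed is an average of top hats, $\chi=\int\Theta(R-r)\,\dd\mu(R)$, with probability measure $\dd\mu=-\dd\chi$. It follows that $f'<0$ for $r>0$ for all spherical seeds.

The radius and the wall thickness are now independent scales. As $R\to\infty$ at fixed $s=r-R$,
\begin{equation}
f_R\to\frac12\left(1-\frac{s}{\sqrt{s^2+\lo^2}}\right),\qquad f_R'\to-w(s),
\label{eq:planar}
\end{equation}
locally uniformly in $s$.

At the center, $f_R(0)=R^3/\ell^3$, with $\ell$ as in Eq.~\eqref{eq:JL}. The radius $r=\ell$ will also play a special role. There $D_\pm^2=2\ell(\ell\pm R)$, so that $D_+D_-=2\ell\lo$ and $D_+-D_-=2\sqrt{\ell(\ell-\lo)}$. This gives
\begin{equation}
f_R(\ell)=\frac12\left(1-\frac{\lo}{\ell}\right)^{3/2},\qquad
\lo|f_R'(\ell)|=\left(1+\frac{3\lo}{2\ell}\right)f_R(\ell).
\label{eq:atell}
\end{equation}

\subsection{How steep can a wall be?}
\label{sec:slope}

For every seed and at every point,
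\begin{equation}
\lo|\nabla f|\le{\cal I}(f)\equiv\frac p2\left[5-3(2p)^{2/3}\right],
\qquad p=\min(f,1-f).
\label{eq:slope}
\end{equation}
The function ${\cal I}$ is concave and $C^1$ on $[0,1]$, with maximum ${\cal I}(1/2)=1/2$.

To derive Eq.~\eqref{eq:slope}, set $\lo=1$ and move the field point to the origin. We use only $0\le\chi\le1$, and not integrability. For any unit vector $\bm e$,
\begin{equation}
\bm e\cdot\nabla f=\int\frac{5\,\bm e\cdot\bm\eta}{1+\eta^2}\,W(\eta)\chi(\bm\eta)\,\dd^3\eta .
\end{equation}
This is largest when $\chi$ is the indicator function of the half-space $\bm e\cdot\bm\eta>0$, and it then equals $w(0)=1/2$. That settles the case $f=1/2$.

For $0<\lambda<5/2$, put $a=5/(2\lambda)>1$. Then
\begin{equation}
\bm e\cdot\nabla f-\lambda f=-\lambda\int\frac{P_B(\bm\eta)}{1+\eta^2}\,W\chi\,\dd^3\eta,
\qquad P_B=|\bm\eta-a\bm e|^2-(a^2-1).
\label{eq:lagrange}
\end{equation}
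The right side is largest when $\chi$ is the indicator function of the ball $P_B<0$. This is a top hat of radius $\sqrt{a^2-1}$, viewed from the distance $a$, which is precisely its value of $\ell$. If $0<f<1/2$, take $\bm e$ along $\nabla f$ and choose $a$ so that $\frac12(1-1/a)^{3/2}=f$. By Eq.~\eqref{eq:atell}, the terms $\lambda f$ then cancel in the comparison with the top hat, and
\begin{equation}
|\nabla f|\le\left(1+\frac{3}{2a}\right)f={\cal I}(f).
\end{equation}
For $f>1/2$, apply the same argument to $1-\chi$. This proves Eq.~\eqref{eq:slope}. The length $\ell$, introduced in Ref.~\cite{JusufiLobo2026} as an interpolation, is thus the radius at which a smeared top hat saturates the bound.

For spherical seeds the inner half of the wall obeys a stronger bound, which will control the horizon. With $u=1-f$,
\begin{equation}
\lo u'\le\Psi(u)\equiv
\begin{cases}
\frac{3\sqrt3}{4}\,u, & 0\le u\le\frac14,\\[3pt]
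4[u(1-u)]^{3/2}, & \frac14\le u\le\frac12,\\[3pt]
{\cal I}(u), & \frac12\le u\le1 .
\end{cases}
\label{eq:Psi}
\end{equation}
Only $u<1/2$ needs proof. We begin with a top hat, again with $\lo=1$ and the field point at the origin. Let $\bm e$ point radially outward. Then $u$ is the smeared indicator function of the set $P_C>0$, where $P_C=|\bm\eta+r\bm e|^2-R^2$. Since
\begin{equation}
P_C-P_B=2(r+a)\,\bm e\cdot\bm\eta+r^2-R^2-1,
\end{equation}
the set $P_C>P_B$ is a half-space $\bm e\cdot\bm\eta>d$.

Replace the set $P_C>0$ by this half-space. The points removed have $P_B\ge P_C>0$, and the points added have $P_B<P_C\le0$. Both changes increase the right side of Eq.~\eqref{eq:lagrange}. The smeared half-space has value $\bar u=\frac12(1-d/\sqrt{1+d^2})$ at the origin and slope
\begin{equation}
w(d)={\cal J}(\bar u),\qquad {\cal J}(\bar u)\equiv4[\bar u(1-\bar u)]^{3/2}.
\end{equation}
Consequently,
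\begin{equation}
u'-\lambda u\le\max_{0\le\bar u\le1}\,[{\cal J}(\bar u)-\lambda\bar u].
\label{eq:legendre}
\end{equation}
The left side is linear in $u$, so averaging over $\mu$ extends this inequality to every spherical seed.

The ratio ${\cal J}(u)/u$ attains its maximum $3\sqrt3/4$ at $u=1/4$, and
\begin{equation}
{\cal J}''=\frac{3[1-8u(1-u)]}{\sqrt{u(1-u)}}<0\qquad\text{for }\tfrac14\le u\le\tfrac12 .
\end{equation}
Hence $\Psi$ is concave and $C^1$. Moreover $\Psi\ge{\cal J}$ on $[0,1]$; for $u\ge1/2$ this is Eq.~\eqref{eq:slope} applied to a half-space. Choose $\lambda=\Psi'(u)$, which lies in $(0,3\sqrt3/4]$. The right side of Eq.~\eqref{eq:legendre} is then at most $\Psi(u)-\lambda u$, which proves Eq.~\eqref{eq:Psi}.

The bound is optimal at each value $u_0\in(0,1)$. For $u_0>1/2$ a top hat attains it at $r=\ell$. For $1/4\le u_0\le1/2$ large top hats approach it, by Eq.~\eqref{eq:planar}. For $u_0<1/4$ take
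\begin{equation}
\chi=4u_0\,\Theta(R_1-r)+(1-4u_0)\,\Theta(R_2-r),
\end{equation}
and send first $R_2$ and then $R_1$ to infinity. Near $r=R_1$ the function $u$ tends to $4u_0$ times its planar form. Its slope at $u=u_0$ therefore tends to $4u_0{\cal J}(1/4)=\Psi(u_0)$.

\section{Stress-energy, optimal bounds, and total energy}
\label{sec:stress}

\subsection{Local energy density}

On a flat slice the Hamiltonian constraint reads $16\pi\rho_E=(\nabla\cdot\bm N)^2-\partial_{(i}N_{j)}\partial_{(i}N_{j)}$. For the metric \eqref{eq:metric} it gives \cite{Alcubierre1994,Natario2002}
\begin{equation}
\rho_E=-\frac{\vs^2}{32\pi}|\nabla_\perp f|^2 ,
\label{eq:rho}
\end{equation}
so the weak energy condition fails. The slope $1/(2\lo)$ is reached only by a half-space, whose indicator function is not integrable. The density and the York expansion $\theta=\vs\partial_xf$ therefore satisfy
\begin{equation}
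|\rho_E|<\frac{\vs^2}{128\pi\lo^2},\qquad |\theta|<\frac{\vs}{2\lo}
\label{eq:rhobound}
\end{equation}
for every seed. By Eq.~\eqref{eq:planar}, large top hats approach the first bound on the equator and the second at the poles. The density bound of Ref.~\cite{JusufiLobo2026} applies to the family \eqref{eq:JL} and is larger by the factor $16(3/5)^5\simeq1.24$.

\subsection{An area law for the total energy}

Let $E=\int\rho_E\,\dd^3r$. This is the usual measure of the exotic matter required, and should be distinguished from the ADM mass. For a seed of bounded variation, define the wall area $A=\int|\nabla\chi|$. For a sharp wall it is the ordinary surface area.

Since $W$ is even, Fubini's theorem gives
\begin{equation}
\int|\nabla_\perp f|^2=\int\nabla_\perp(Q*\chi)\cdot\nabla_\perp\chi .
\label{eq:fubini}
\end{equation}
The kernel $Q$ decreases radially, because $W/W(0)$ is itself a spherical seed. For any unit vector $\bm e$, the function $\bm e\cdot\nabla Q$ is thus positive on one half-space and negative on the other. Its integral over the former is $q(0)$, so $|\nabla(Q*\chi)|\le q(0)$. For a spherical seed, $\int|\nabla_\perp f|^2=\frac23\int|\nabla f|^2$, and we apply the same estimate to the full gradient. With Eq.~\eqref{eq:q0},
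\begin{equation}
|E|\le\frac{3\vs^2A}{1024\,\lo}\quad\text{(any shape)},\qquad
|E|\le\frac{\vs^2A}{512\,\lo}\quad\text{(spherical seeds)}.
\label{eq:arealaw}
\end{equation}

To see that both constants are optimal, let $\chi$ be the indicator function of a ball or a finite cylinder, and dilate it without bound. Seen from a smooth boundary point with outward normal $\bm\nu$, the region tends to a half-space. Since $\nabla Q$ is integrable, $\nabla(Q*\chi)\to-q(0)\bm\nu$ there. Dominated convergence in Eq.~\eqref{eq:fubini} yields
\begin{equation}
E=-\frac{3\vs^2}{1024\,\lo}\oint(1-\nu_x^2)\,\dd A\;[1+o(1)].
\end{equation}
The mean of $1-\nu_x^2$ is $2/3$ on a sphere, and it tends to $1$ on a long cylinder aligned with the motion.

\subsection{Exact energy in the thin-wall limit}

For the profile \eqref{eq:tophat} the energy can be evaluated in closed form. Set $\lo=1$. Angular integration gives $E_R=-\vs^2S/12$, where
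\begin{equation}
S=\int_0^\infty r^2f_R'^2\,\dd r=\frac12\int_{-\infty}^\infty[(rf_R)']^2\,\dd r
\end{equation}
and $f_R$ is extended as an even function. Squaring Eq.~\eqref{eq:rfprime} and integrating, we find
\begin{align}
S&=\int_0^{2R}(2R-s)q\,\dd s-2R\int_0^{2R}q\,\dd s+R^2[q(0)+q(2R)]\nonumber\\
&=R^2[q(0)+q(2R)]-\int_0^{2R}s\,q(s)\,\dd s .
\end{align}
Now $sq=2(sw)*w$, and $2sw$ is minus the derivative of $(1+s^2)^{-1/2}$. Hence $sq=-\phi'$, where $\phi=(1+s^2)^{-1/2}*w$ and $\phi(0)=\pi/4$. It follows that
\begin{equation}
S=\frac{3\pi R^2}{32}-\frac\pi4+R^2q(2R)+\phi(2R).
\label{eq:S}
\end{equation}

Centering the two convolutions and dropping an odd term gives
\begin{equation}
q(2R)=\frac14\int_{-\infty}^\infty\frac{\dd s}{\Pi^{3/2}},\qquad
\phi(2R)=\frac12\int_{-\infty}^\infty\frac{s^2+\ell^2}{\Pi^{3/2}}\,\dd s,
\end{equation}
with $\Pi=(s^2+\ell^2)^2-4R^2s^2$. Substitute $s=\ell\tan(\varphi/2)$ and put $m=R^2/\ell^2$. Then $\Pi=\ell^4\sec^4(\varphi/2)\,(1-m\sin^2\varphi)$, and
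\begin{align}
q(2R)&=\frac1{8\ell^5}\int_0^{\pi/2}\frac{(1+\cos^2\varphi)\,\dd\varphi}{(1-m\sin^2\varphi)^{3/2}}
=\frac1{8\ell^5}\left[\frac{\mathsf E}{1-m}+\frac{\mathsf K-\mathsf E}{m}\right],\\
\phi(2R)&=\frac1{2\ell^3}\int_0^{\pi/2}\frac{\dd\varphi}{(1-m\sin^2\varphi)^{3/2}}
=\frac{\mathsf E}{2\ell}.
\end{align}
Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of the first and second kind with parameter $m$. Inserting these in Eq.~\eqref{eq:S} and restoring $\lo$, we arrive at
\begin{equation}
E_R=-\vs^2\left\{\frac{\pi R^2}{128\,\lo}-\frac{\pi\lo}{48}
+\frac{\lo^2}{96\,\ell^3}\Big[(5R^2+3\lo^2)\,\mathsf E(m)+\lo^2\,\mathsf K(m)\Big]\right\}.
\label{eq:Eexact}
\end{equation}

For a macroscopic bubble,
\begin{equation}
E_R=-\frac{\pi\vs^2R^2}{128\,\lo}\left[1-\frac{8\lo^2}{3R^2}+O(\lo^3/R^3)\right].
\label{eq:Elarge}
\end{equation}
The unsmeared profile \eqref{eq:tanh} has $E\simeq-\vs^2R^2\sigma/36$ \cite{Manish2026}. Smearing therefore stops the divergence at the effective value $\sigma=9\pi/(32\lo)$. The energy is still very large: for $R=100\,$m, $\vs=1$, and $\lo$ equal to the Planck length, $|E_R|\approx2\times10^{81}\,$J.

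For $R\ll\lo$, the terms in Eq.~\eqref{eq:Eexact} cancel through order $R^4$ and leave
\begin{equation}
E_R\simeq-\frac{175\pi}{24576}\,\frac{\vs^2R^6}{\lo^5}.
\end{equation}
This provides an independent check. In that regime $f_R\simeq(4\pi R^3/3)W$, which for $\lo=1$ gives directly $S\simeq\frac{25}{2}B(\frac52,\frac92)R^6=175\pi R^6/2048$. The contraction limit considered in Ref.~\cite{JusufiLobo2026} is thus finite here as well.\footnote{One may instead impose $f(0)=1$ by dividing $f_R$ by $R^3/\ell^3$. The energy becomes $(\ell/R)^6E_R$, which is finite for all $R$ and tends to $-(175\pi/24576)\vs^2\lo$ as $R\to0$. The rescaled seed exceeds unity, however. The optimal bounds in this paper refer to Eq.~\eqref{eq:smear} without rescaling.}

\subsection{The zero-expansion class}

Convolution preserves $\nabla\cdot\bm N=0$, so the construction extends to Nat\'ario's drive \cite{Natario2002}. Its classical flow is the curl of $\frac12\vs\chi(r)\,\hat{\bm x}\times\bm r$. Smearing the thin-wall flow gives
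\begin{equation}
\bm N=\nabla\times\bm a,\qquad \bm a=\tfrac12\vs F(r)\,\hat{\bm x}\times\bm r,\qquad
F\bm r=W*[\Theta(R-r)\,\bm r].
\end{equation}
Let $Z=\nabla\cdot(F\bm r)=3F+rF'$, so that $\nabla^2\bm a=\frac12\vs Z'\,\hat{\bm x}\times\hat{\bm r}$. Both $\bm N$ and $\bm a$ are divergence free. Integrating the Hamiltonian constraint by parts, we obtain
\begin{equation}
E_{\rm N}=-\frac1{32\pi}\int|\nabla^2\bm a|^2\,\dd^3r=-\frac{\vs^2}{48}\int_0^\infty[(rZ)']^2\,\dd r .
\end{equation}
Since $Z=W*[3\Theta(R-r)-R\,\delta(r-R)]$, Eq.~\eqref{eq:radial} gives
\begin{equation}
(rZ)'=3(rf_R)'-R^2[w'(r-R)-w'(r+R)].
\end{equation}
On $(0,\infty)$ the first term has squared $L^2$ norm $O(R^2/\lo)$, by Eq.~\eqref{eq:arealaw}. The bracket has squared norm $\int_{-\infty}^\infty w'^2\dd s=45\pi/(512\lo^3)$, up to an overlap term of relative size $O(\lo^4/R^4)$. Therefore
\begin{equation}
E_{\rm N}=-\frac{15\pi}{8192}\,\frac{\vs^2R^4}{\lo^3}\,[1+O(\lo/R)].
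\end{equation}
The cubic divergence established in Ref.~\cite{Bolivar2026} is cut off by the same length.

\section{Kinematics: limiting speed and global causal structure}
\label{sec:kinematics}

\subsection{A limiting speed}

For constant $\vs$, the comoving form of the metric is
\begin{equation}
\dd s^2=-\dd t^2+(\dd X+\beta\,\dd t)^2+\dd y^2+\dd z^2,\qquad\beta=\vs(1-f).
\end{equation}
Future-directed causal curves obey
\begin{equation}
\dot{\bm r}=-\beta\,\hat{\bm x}+\bm b,\qquad|\bm b|\le1,
\label{eq:causal}
\end{equation}
where the dot denotes $\dd/\dd t$. They are timelike when $|\bm b|<1$. An observer can remain at fixed $\bm r$ only where $\beta<1$.

Consider a seed of any shape with volume $\int\chi=4\pi R^3/3$. The integral $\int[W(\eta)-W(R)]\chi(\bm r+\bm\eta)\,\dd^3\eta$ is largest when $\chi$ fills the ball $\eta<R$, which has the same volume. Hence $f\le R^3/\ell^3$ everywhere, and a comoving observer can exist only if
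\begin{equation}
\vs<v_{\max}\equiv\left(1-\frac{R^3}{\ell^3}\right)^{-1}
=\frac{2R^2}{3\lo^2}\,[1+O(\lo^2/R^2)].
\label{eq:vmax}
\end{equation}
For $\vs>v_{\max}$, every causal curve has $\dot X\le1-\vs/v_{\max}<0$ and is left behind by the bubble. For the top hat, Eq.~\eqref{eq:vmax} is also sufficient, because $\beta(0)=\vs/v_{\max}$.

\subsection{The horizons in $3+1$ dimensions}

Take a spherical seed with $\beta(0)<1<\vs$. The central worldline $\gamma$ is timelike, and it is a geodesic because the norm of $\partial_t$ is stationary there. Since $\beta'>0$ for $r>0$, there is a unique stationary-limit radius $\rsl$ at which $\beta=1$. We write $\kappa_{\rm ax}=\beta'(\rsl)$ and $\varrho=\sqrt{y^2+z^2}$.

The sphere $r=\rsl$ is null only at its poles \cite{JusufiLobo2026}. A surface $X=h(\varrho)$ is null when
\begin{equation}
1+h'^2=\beta^2,
\label{eq:null}
\end{equation}
which is Nat\'ario's Mach-angle condition \cite{Natario2002}. We show that this equation has a global, even, analytic solution with $h(0)=\rsl$, and that the chronological future and past of $\gamma$ are exactly
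\begin{equation}
I^+(\gamma)=\{X<h(\varrho)\},\qquad I^-(\gamma)=\{X>-h(\varrho)\}.
\label{eq:futurepast}
\end{equation}

Equation~\eqref{eq:null} is singular on the axis, so we first construct the solution there from light rays. These follow the Hamiltonian $-p_t=|\bm p|-\beta p_X$,
\begin{equation}
\dot{\bm r}=\bm n-\beta\hat{\bm x},\qquad\dot{\bm p}=p_X\nabla\beta,\qquad\bm n=\bm p/|\bm p|.
\label{eq:rays}
\end{equation}
Work in a meridional plane, allow $\varrho$ either sign, and set $s=p_\varrho/p_X$. Rays with $p_t=0$ lie on the invariant surface $1+s^2=\beta^2$ and satisfy
\begin{equation}
\dot X=-\frac{s^2}{\beta},\qquad\dot\varrho=\frac s\beta,\qquad\dot s=\partial_\varrho\beta-s\,\partial_X\beta .
\end{equation}
Near $(X,\varrho,s)=(\rsl,0,0)$ this surface is an analytic graph over $(\varrho,s)$, because $\kappa_{\rm ax}>0$. The linearized flow on it is
\begin{equation}
\dot\varrho=s,\qquad\dot s=\frac{\kappa_{\rm ax}}{\rsl}\varrho-\kappa_{\rm ax}s ,
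\end{equation}
which is the saddle found in Ref.~\cite{Barcelo2022}. Let $\nu$ be its positive eigenvalue.

A hyperbolic saddle of an analytic planar vector field has a unique local unstable curve, which is analytic and tangent to the unstable eigenvector \cite{CoddingtonLevinson}. Here the curve is $s=\nu\varrho+\cdots$. It is odd, by the symmetry $(\varrho,s)\to(-\varrho,-s)$. Along it, $X=h(\varrho)$ is even and analytic, with $h'=\dot X/\dot\varrho=-s$. For small $\varrho>0$ the curve therefore lies in $r>\rsl$ and solves
\begin{equation}
h'=-\sqrt{\beta^2-1}.
\label{eq:hode}
\end{equation}

The right side of Eq.~\eqref{eq:hode} is bounded and analytic in $r>\rsl$. The solution could therefore end at some $\varrho_1>0$ only by returning to the sphere $r=\rsl$. In that case $h'\to0$, and $\dd r^2/\dd\varrho=2(hh'+\varrho)\to2\varrho_1>0$. This is impossible for a curve approaching the sphere from outside. Thus $h$ is analytic for all $\varrho$, and $h'\to-\sqrt{\vs^2-1}$ as $\varrho\to\infty$.

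We turn to Eq.~\eqref{eq:futurepast}. Let $\Phi=X-h(\varrho)$. Where $\Phi=0$, a timelike curve has
\begin{equation}
\dot\Phi=-\beta+\bm b\cdot\nabla\Phi<-\beta+\sqrt{1+h'^2}=0 .
\end{equation}
It cannot reach $\Phi=0$ from below, so $I^+(\gamma)\subset\{\Phi<0\}$.

For the converse, time independence gives $I^+(\gamma)=\mathbb R\times{\cal U}$ for some axisymmetric set ${\cal U}$. This set contains the ball $r<\rsl$, where sufficiently slow motion is timelike. Outside the ball the Eulerian observers move with $\dot X\le-1$. Hence ${\cal U}$ contains, with each of its points, the half-line extending from it toward $X=-\infty$. For $0<\epsilon<1$, define $h_\epsilon$ on $\varrho\ge0$ by
\begin{equation}
h_\epsilon'=-s_\epsilon,\qquad s_\epsilon=\sqrt{\max(\beta^2-1,0)+\epsilon},\qquad h_\epsilon(0)=(1-\epsilon)\rsl .
\label{eq:heps}
\end{equation}
The right side is bounded and locally Lipschitz, so the solution is global. Traverse its graph with $\dot\varrho=\beta s_\epsilon/(1+s_\epsilon^2)>0$. Equation~\eqref{eq:causal} then gives $|\bm b|^2=\beta^2/(1+s_\epsilon^2)<1$, and the graph lies in ${\cal U}$.

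The functions $h_\epsilon$ have uniformly bounded slopes. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a solution $\tilde h$ of Eq.~\eqref{eq:heps} with $\epsilon=0$. Near the axis both $h$ and $\tilde h$ are positive, and for $X>0$ the right side of their common equation is nonincreasing in $X$. Thus $(h-\tilde h)^2$ cannot grow from zero, and the two solutions agree near the axis. Ordinary uniqueness in $r>\rsl$ extends the agreement to all $\varrho$.

Every point with $X<h(\varrho)$ consequently satisfies $X<h_\epsilon(\varrho)$ for some $\epsilon$, and so belongs to ${\cal U}$. This proves the first identity in Eq.~\eqref{eq:futurepast}. The second follows from the isometry $(t,X)\to(-t,-X)$.

The hypersurface $X=-h(\varrho)$ is therefore the event horizon of the passenger, and $X=h(\varrho)$ bounds the region that the passenger can influence. Two-way communication is confined to the bounded lens between them. The proof used only that $\beta$ is continuous, and is analytic with $\beta'>0$ for $r>0$, with $0\le\beta(0)<1<\beta(\infty)=\vs$. It applies equally to the profile \eqref{eq:JL}.

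\subsection{The maximal surface gravity}

Off the axis, $\partial_t$ has norm $\beta^2-1=h'^2>0$ on the horizons, so it does not generate them. Among the definitions of surface gravity available for such horizons \cite{Cropp2013}, we use the inaffinity of the generators parametrized by the Eulerian time,
\begin{equation}
L^\nu\nabla_\nu L^\mu=\kappa L^\mu,\qquad L^\mu=\dd x^\mu/\dd t .
\end{equation}
Since $L^\mu=p^\mu/|\bm p|$, with $p^\mu$ an affine tangent, we have $\kappa=-\dd\ln|\bm p|/\dd t$. On a time-independent null hypersurface $p_t=0$, so $n_X=1/\beta$. Equation~\eqref{eq:rays} then gives
\begin{equation}
\kappa=-\,\bm n\cdot\nabla\ln\beta=-\,\bm n\cdot\nabla\ln(1-f).
\label{eq:kappa}
\end{equation}
At the two tips $|\kappa|=\kappa_{\rm ax}$, the peeling coefficient of Ref.~\cite{JusufiLobo2026}.

On the horizons $\beta\ge1$, so $u=1-f\ge1/\vs$. The ratio $\Psi(u)/u$ is nonincreasing, because $\Psi$ is concave and $\Psi(0)=0$. Equation~\eqref{eq:Psi} therefore implies $\lo|\kappa|\le\Psi(u)/u\le\vs\Psi(1/\vs)$. Explicitly, at every point of both horizons,
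\begin{equation}
\lo|\kappa|\le
\begin{cases}
\dfrac{\vs-1}{2}\left[5-3\left(2-\dfrac2{\vs}\right)^{2/3}\right], & 1<\vs\le2,\\[10pt]
\dfrac{4(\vs-1)^{3/2}}{\vs^2}, & 2\le\vs\le4,\\[10pt]
\dfrac{3\sqrt3}{4}, & \vs\ge4 .
\end{cases}
\label{eq:kappamax}
\end{equation}
The seeds listed at the end of Sec.~\ref{sec:slope}, with $u_0=1/\vs$, attain or approach this value at the tips. Equation~\eqref{eq:kappamax} is thus the exact supremum over spherical seeds at each velocity. It is nondecreasing in $\vs$ and saturates at $\vs=4$, so that
\begin{equation}
|\kappa|\le\frac{3\sqrt3}{4\lo}
\label{eq:kappauniv}
\end{equation}
independently of the velocity, the radius, and the classical wall profile.

A velocity-independent bound also holds without spherical symmetry. Since ${\cal I}(u)\le5u/2$, Eqs.~\eqref{eq:slope} and \eqref{eq:kappa} give $|\kappa|\le5/(2\lo)$ on any smooth time-independent null hypersurface, for any seed.

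These rates refer to $t$, the proper time of the Eulerian observers. Rates per unit proper time of the passenger are larger by the factor $[1-\beta(0)^2]^{-1/2}$. For a top hat this factor is close to unity when $\vs\ll v_{\max}$.

\section{Remarks on semiclassical consistency}
\label{sec:quantum}

Two of the preceding results bear on the quantum problem. First, Ref.~\cite{JusufiLobo2026} noted that a $C^2$ metric may be too rough for Hadamard renormalization. That obstacle is absent here. For constant $\vs$ the metric is analytic, and Eq.~\eqref{eq:cauchy} bounds the Eulerian components of each covariant derivative of the curvature independently of the seed.

Second, in the $1+1$ treatments of Refs.~\cite{Hiscock1997,Finazzi2009}, the scale $\kappa_{\rm ax}$ governs the quantum effects at the horizons. In particular, it sets the temperature $\kappa_{\rm ax}/2\pi$ (with $\hbar=1$) and the exponential growth rate of the stress tensor at the front wall \cite{Finazzi2009}. Equation~\eqref{eq:kappauniv} limits this formal temperature to $3\sqrt3/(8\pi\lo)$.

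A bounded growth rate does not imply stability, and a rate of order $1/\lo$ is extremely fast. Nor have we shown that any quantum state supplies the stress tensor of Sec.~\ref{sec:stress}. Both questions require a two-point function with zero-point length on the warp background, which we have not constructed.

\section{Discussion and conclusions}
\label{sec:discussion}

We have applied the T-duality smearing to the momentum density of an arbitrary Alcubierre bubble. Because the momentum constraint is linear, the shape function follows exactly at any velocity, and no interpolation between $R$ and $\lo$ has to be chosen. The prescribed classical profile is recovered as $\lo\to0$. At fixed $\lo$ and $R$, the thin-wall limit is the analytic geometry \eqref{eq:tophat}, with the finite energy \eqref{eq:Eexact}. The regularization found in Ref.~\cite{JusufiLobo2026} for a contracting one-scale bubble thus extends to the conventional thin-wall limit. Since the seed may be discontinuous, the effect is due entirely to the zero-point length.

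The same length fixes optimal limits on the whole class of geometries. It bounds the energy density and the energy per unit wall area. It also restricts the speed at which a bubble of given volume can carry a passenger, and it caps the surface gravity of the horizons. The numerical constants depend on the kernel $W$ and on the condition $0\le\chi\le1$. The velocity-independent cap relies in particular on the bounded logarithmic derivative of $W$, a property that a Gaussian kernel does not share.

The horizons of a spherical bubble are global analytic null hypersurfaces that touch the stationary-limit sphere only at its poles. Their cross sections have infinite area, so the analysis does not lead to a finite area entropy.

The main tasks that remain are to derive the smearing from covariant field equations and to compute the renormalized stress tensor and the corresponding quantum inequality. The explicit metric and horizons obtained here provide a background on which those calculations can be attempted.

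\begin{thebibliography}{99}

\bibitem{Alcubierre1994}
M.~Alcubierre, Class. Quantum Grav. \textbf{11}, L73 (1994).

\bibitem{PfenningFord1997}
M.~J.~Pfenning and L.~H.~Ford, Class. Quantum Grav. \textbf{14}, 1743 (1997).

\bibitem{LoboVisser2004}
F.~S.~N.~Lobo and M.~Visser, Class. Quantum Grav. \textbf{21}, 5871 (2004).

\bibitem{Natario2002}
J.~Nat\'ario, Class. Quantum Grav. \textbf{19}, 1157 (2002).

\bibitem{Bolivar2026}
N.~Bol\'ivar, I.~Vasilev, and G.~Abell\'an, ``Zero expansion is not free: the sharp minimum of Eulerian negative energy in Nat\'ario warp drives,'' arXiv:2609.36211.

\bibitem{Manish2026}
B.~V.~S.~Manish, M.~Umar, and V.~K.~Sharma, ``New perspective on warp drive spacetimes: Energy redistribution in $f(R)$ gravity,'' arXiv:2612.23057.

\bibitem{Padmanabhan1997}
T.~Padmanabhan, Phys. Rev. Lett. \textbf{78}, 1854 (1997).

\bibitem{SSP2003}
A.~Smailagic, E.~Spallucci, and T.~Padmanabhan, arXiv:hep-th/0308122.

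\bibitem{NSW2019}
P.~Nicolini, E.~Spallucci, and M.~F.~Wondrak, Phys. Lett. B \textbf{797}, 134888 (2019).

\bibitem{JusufiLobo2026}
K.~Jusufi and F.~S.~N.~Lobo, ``Quantum-gravity-inspired Alcubierre warp-drive geometries,'' arXiv:2609.05554.

\bibitem{Barnes2012}
J.~E.~Barnes, ``Gravitational softening as a smoothing operation,'' arXiv:1205.2729.

\bibitem{Burgeth1992}
B.~Burgeth, Manuscripta Math. \textbf{77}, 283 (1992).

\bibitem{Khalfallah2021}
A.~Khalfallah, B.~Purti\'c, and M.~Mateljevi\'c, ``Schwarz-Pick lemma for harmonic and hyperbolic harmonic functions,'' arXiv:2111.02618.

\bibitem{KresinMazya2017}
G.~Kresin and V.~Maz'ya, ``Generalized Poisson integral and sharp estimates for harmonic and biharmonic functions in the half-space,'' arXiv:1709.03412.

\bibitem{Clark1999}
C.~Clark, W.~A.~Hiscock, and S.~L.~Larson, Class. Quantum Grav. \textbf{16}, 3965 (1999).

\bibitem{Barcelo2022}
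C.~Barcel\'o, V.~Boyanov, L.~J.~Garay, E.~Mart\'in-Mart\'inez, and J.~M.~S\'anchez Vel\'azquez, ``Warp drive aerodynamics,'' arXiv:2207.06458.

\bibitem{Olum1998}
K.~D.~Olum, Phys. Rev. Lett. \textbf{81}, 3567 (1998).

\bibitem{Santiago2022}
J.~Santiago, S.~Schuster, and M.~Visser, Phys. Rev. D \textbf{105}, 064038 (2022).

\bibitem{CoddingtonLevinson}
E.~A.~Coddington and N.~Levinson, \emph{Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955), Chap.~13.

\bibitem{Cropp2013}
B.~Cropp, S.~Liberati, and M.~Visser, Class. Quantum Grav. \textbf{30}, 125001 (2013).

\bibitem{Hiscock1997}
W.~A.~Hiscock, Class. Quantum Grav. \textbf{14}, L183 (1997).

\bibitem{Finazzi2009}
S.~Finazzi, S.~Liberati, and C.~Barcel\'o, Phys. Rev. D \textbf{79}, 124017 (2009).

\end{thebibliography}

\end{document}
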